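\documentclass[11pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
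\newcommand{\bbR}{{\mathbb R}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\sig}{{\sigma}}

\title[The invariance principle with bounded error]{The invariance principle with bounded error for sequences of expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be the Birkhoff sums of a sequence of functions with uniformly bounded variation along a sequence of expanding maps. The variance $\sig_n^2$ may diverge arbitrarily slowly. We show that the centered sums are equal to $W(\sig_n^2)$ plus an explicit quadratic functional of the Brownian motion $W$, up to an error which is bounded in $L^2$ uniformly in $n$. In particular they stay at a bounded $L^2$ distance from sums of independent bounded random variables. We find the exact order of the smallest mean square distance to a Brownian motion, or to the sums of any other such system. It is given by a dyadic square function of the third moments and is at most $O(\sqrt{\ln\sig_n})$. We also construct a Brownian motion for which the error is tight, with the optimal tail exponent.
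\end{abstract}

\maketitle

\section{Introduction}
\subsection{Strong approximation for non-autonomous systems}
A direct way to say that a chaotic system imitates coin tossing is to couple its Birkhoff sums with a Brownian motion, or with sums of independent random variables, so that the two processes remain close. For iid summands with an exponential moment, Koml\'os, Major and Tusn\'ady \cite{KMT} obtained a Brownian approximation with almost sure error $O(\ln n)$. By a theorem of B\'artfai \cite{Ba} the error cannot be $o(\ln n)$ unless the summands are Gaussian. Sakhanenko \cite{Sa} extended the upper bound to summands with different laws. For a single expanding or hyperbolic map, errors $n^{1/4+\ve}$, $n^{\ve}$ and powers of $\ln n$ were reached in \cite{Go}, \cite{Ko} and \cite{CDKM} respectively. See \cite{LW} for recent vector valued results.

Less is known when the maps and the observables depend on time. In this case one studies
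$$
S_n=\sum_{j=0}^{n-1}f_j\circ T_{j-1}\circ\cdots\circ T_0,\qquad \bar S_n=S_n-\bbE S_n,\qquad \sig_n^2=\bbE \bar S_n^2,
$$
and $\sig_n$ can tend to infinity as slowly as one likes. Conze and Raugi \cite{CR} proved the central limit theorem. An almost sure invariance principle under a growth condition on $\sig_n$ was given in \cite{HNTV}. Dolgopyat and Hafouta \cite{DH} removed all growth conditions. They proved optimal Berry--Esseen theorems and constructed a Brownian motion $W$ such that
\begin{equation}\label{old}
\bar S_n-W(\sig_n^2)=O(\sig_n^{1/2+\ve})\quad\text{almost surely and in }L^2.
\end{equation}
We refer to \cite{FW} for a recent account of rates in the sequential invariance principle.

The two halves of \cite{DH} are far apart. Their Berry--Esseen theorem in the Wasserstein metric says that for each \emph{fixed} $n$ the sum $\bar S_n$ is at distance $O(1)$ in $L^2$ from a normal variable. When one coupling has to serve \emph{all} $n$, the bound deteriorates to \eqref{old}. B\'artfai's obstruction does not explain any loss here, since it is caused by rare random times and gives no lower bound for the error at a given time. So it is natural to ask how close a single coupling can keep $\bar S_n$ to a Brownian motion, or to independent sums. This paper answers the question in $L^2$ and in probability.

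\subsection{Our results}
We work under the assumptions of \cite{DH}. Our main result, Theorem \ref{ThExp}, is an Edgeworth expansion for the whole trajectory:
\begin{equation}\label{new}
\sup_n\big\|\bar S_n-W(\sig_n^2)-Q_{k(n)}\big\|_{L^2}<\infty.
\end{equation}
Here $k(n)=\sig_n^2+O(1)$, and $Q$ is an explicit quadratic functional of $W$. It depends on the system only through the second and third moments of the sums $\bar S_n$. We obtain the following picture.

\begin{enumerate}
\item There are independent uniformly bounded random variables $Z_j$ such that $\bar S_n-\sum_{j\le n}Z_j$ is bounded in $L^2$ (Theorem \ref{ThInd}).

\item The smallest mean square distance between $\bar S$ and a Brownian motion is comparable, up to an additive constant, to a dyadic square function of the third moments. It is always $O(\sqrt{\ln\sig_n})$. It can be bounded, of order $\sqrt{\ln \sig_n}$, or of intermediate order, already for the doubling map. The same formula gives the distance between the sums of any two systems, and so it classifies them up to couplings with bounded mean square error (Theorem \ref{ThOrder}).

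\item Whatever the third moments are, there is another Brownian motion for which
$$\sup_n\bbP(|\bar S_n-W(\sig_n^2)|>t)\le C/t$$
(Theorem \ref{ThTight}). In general the exponent of $t$ cannot be improved.
\end{enumerate}
We do not know of these statements in the literature even for independent summands with different laws. The coupling in \eqref{new} also improves the almost sure bound in \eqref{old}, but we make no attempt to find the optimal almost sure rate.

As in \cite{KMT}, we couple the dyadic coefficients of the two processes one after another. The usual way to do this requires sharp local limit theorems for the law of each coefficient given all the previous ones. These are not available here: the sums are not Markov, and nothing is assumed about their arithmetic. We replace them by three steps.

First, we add a small smoothing coboundary and bound the relative entropy of the increments over an \emph{arbitrary} partition of the time axis (Proposition \ref{PropPart}). This uses characteristic functions only near the origin. Second, we show that a quadratic change of variables cancels the main term of this entropy (Proposition \ref{PropTree}). This is the source of $Q$.

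Entropy controls only the total of the errors made at different times, and without stationarity this says little about any particular time. The third step removes this difficulty. Given weights on the time axis, we reveal the coefficients in an order which depends on the weights, and obtain a coupling with bounded weighted error. The minimax theorem then gives one coupling which is good at all times.

Several ingredients are known. Smoothing by a variable with compactly supported characteristic function is used in \cite{Go}. Building couplings from the chain rule for entropy goes back to Marton \cite{Ma} and Talagrand \cite{Ta}. For a single iid sum, the main term of the entropy was found in \cite{BCG}, and entropy was used to bound the Wasserstein distance in \cite{Bo}. Matching of third moments appears in \cite{Sa,Za}, and polynomial corrections in a dyadic scheme in \cite{Da}. The way in which $\sqrt{\ln\sig_n}$ arises, and the use of a multiscale test function for the lower bound, are analogous to the planar matching problem \cite{AKT}.

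\subsection{The layout of the paper}
Section \ref{SecPrel} contains the assumptions, the facts we take from \cite{DH}, and notation. The theorems are stated in Section \ref{SecMain} and illustrated in Section \ref{SecEx}. In Section \ref{SecAdm} we isolate the probabilistic property behind the proofs and verify it for expanding maps. Sections \ref{SecMom} and \ref{SecEnt} contain the moment and entropy estimates. The theorems are proved in Section \ref{SecProof}. Two one dimensional lemmas are proved in Appendix \ref{App}.

\section{Preliminaries}\label{SecPrel}
\subsection{Setup}
Our standing assumptions are those of \cite[\S 2.1]{DH}. For $j\geq0$ let $(\cX_j,\cB_j,\mu_j)$ be a probability space with a variation seminorm $v_j$. The functions of finite variation form a Banach space $B_j$ with norm $\|h\|_{BV}=\|h\|_{L^1(\mu_j)}+v_j(h)$. As in \cite{DH}, they are dense among the bounded continuous functions. Uniformly in $j$,
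$$
\|h\|_\infty\le\|h\|_1+Cv_j(h),\qquad v_j(\mathbf 1)\le C,\qquad v_j(gh)\le C\big(\|g\|_\infty v_j(h)+\|h\|_\infty v_j(g)\big),
$$
and for $h\ge c>0$ the variation of $1/h$ is bounded in terms of $c$ and $\|h\|_{BV}$. The usual variation on an interval and H\"older constants are examples.

The maps $T_j:\cX_j\to\cX_{j+1}$ satisfy $(T_j)_*\mu_j\ll\mu_{j+1}$ and $v_j(h\circ T_j)\le Cv_{j+1}(h)$. Their transfer operators are defined by $\int (g\circ T_j)h\,d\mu_j=\int g\,\cL_jh\,d\mu_{j+1}$. We write $T_j^n=T_{j+n-1}\circ\cdots\circ T_j$, and similarly for operators. We assume the following, with constants independent of $j$.
\begin{enumerate}
\item[(LY1)] The operators $\cL_j:B_j\to B_{j+1}$ are uniformly bounded.
\item[(LY2)] For some $n_0$ and $\vartheta<1$, all real $h\in B_j$ satisfy $v_{j+n_0}(\cL_j^{n_0}h)\le\vartheta v_j(h)+C\|h\|_1$.
\item[(SC)] For each $a>0$ there are $n(a)$ and $c(a)>0$ such that $\cL_j^nh\ge c(a)\mu_j(h)$ a.e.\ whenever $n\ge n(a)$, $h\ge0$ and $v_j(h)\le a\mu_j(h)$.
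\end{enumerate}
Fix real functions $f_j\in B_j$ with $\sup_j\|f_j\|_{BV}<\infty$, and view $S_n=\sum_{j<n}f_j\circ T_0^j$ as a random variable on $(\cX_0,\mu_0)$. \emph{We assume throughout that $\sig_n\to\infty$.} Otherwise $\sig_n$ is bounded \cite[Theorem 6.5]{DH}, and there is nothing to approximate.

The letters $c,C$ denote positive constants. They may depend on the systems under consideration, but not on times, intervals or weights.

\subsection{Known facts}
Let $\cA_j=(T_0^j)^{-1}\cB_j$. We use four results of \cite{DH}. In (F3) and (F4), $(g_j)$ is any sequence of real functions with $\sup_j\|g_j\|_{BV}<\infty$ and $\bbE[g_j\circ T_0^j]=0$.
\begin{enumerate}
\item[(F1)] \cite[Theorem 2.4]{DH}. The densities $\varrho_j=\cL_0^j\mathbf 1$ have uniformly bounded $BV$ norms, and there is $j_0$ such that $\varrho_j\ge c$ for $j\ge j_0$.
\item[(F2)] \cite[Lemma 6.3]{DH}. For $j\ge j_0$ we have $f_j-\bbE[f_j\circ T_0^j]=M_j+u_{j+1}\circ T_j-u_j$, where $M_j$ and $u_j$ have uniformly bounded $BV$ norms and $\bbE[M_j\circ T_0^j\,|\,\cA_{j+1}]=0$.
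\item[(F3)] \cite[Proposition 3.3]{DH}. For $p\ge2$, every sum $G=\sum_{j\le i<n}g_i\circ T_0^i$ satisfies $\|G\|_p\le C_p(1+\|G\|_2)$.
\item[(F4)] \cite[Theorem 7.3]{DH}. Let $\cL_{j,z}h=\cL_j(e^{zg_j}h)$. On a complex disc around $0$ there are uniformly bounded analytic functions $\lambda_j(z)\in\mathbb C$, $h_j^{(z)}\in B_j$, $\mu_j^{(z)}\in B_j^*$ with $\lambda_j(0)=1$ such that, for some $\vartheta_1<1$,
$$
\big\|\cL_{j,z}^n-\lambda_j(z)\cdots\lambda_{j+n-1}(z)\,\mu_j^{(z)}(\cdot)\,h_{j+n}^{(z)}\big\|\le C\vartheta_1^n.
$$
\end{enumerate}

\subsection{Dyadic notation}\label{SSDyad}
An \emph{interval} is a set of integers $I=(a,b]$ with $0\le a<b$, and $|I|=b-a$. For a sequence $y=(y_k)_{k\ge0}$ with $y_0=0$ put
$$
y_I=y_b-y_a,\qquad s_I(y)=|I|^{-1/2}y_I .
$$
Let $\cD$ be the family of intervals $(i2^l,(i+1)2^l]$ with $i\ge0$ and $l\ge1$. The letters $N$ and $L$ always denote powers of two, $N\geq2$, and $\cD_N=\{I\in\cD: I\subset(0,N]\}$. If $I=(a,b]\in\cD$ has left half $I^-$ and right half $I^+$, put
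$$
d_I(y)=|I|^{-1/2}(y_{I^-}-y_{I^+}),\qquad e_I(k)=|I|^{-1}\max\{0,\min(k-a,b-k)\}.
$$
Then
\begin{equation}\label{rot}
s_{I^-}=(s_I+d_I)/\sqrt2,\qquad s_{I^+}=(s_I-d_I)/\sqrt2 .
\end{equation}
We denote by $\phi$ the standard normal density, and by $H_1=x$, $H_2=x^2-1$, $H_3=x^3-3x,\dots$ the Hermite polynomials.

Let $K=(K_k)$ be a real sequence with $K_0=0$ and bounded increments. Put $\beta_I=K_I/|I|$ for every interval $I$. For $I\in\cD$ put $\delta_I=(K_{I^-}-K_{I^+})/|I|$, so that $\beta_{I^-}=\beta_I+\delta_I$ and $\beta_{I^+}=\beta_I-\delta_I$. Given a standard Brownian motion $W$, define
\begin{equation}\label{defQ}
\begin{split}
P_I(s,d)&=\frac{\beta_I}2\,sd+\frac{\delta_I}6\big(3H_2(s)+H_2(d)\big),\\
Q_k=Q_k[K]&=\sum_{I\in\cD}e_I(k)\,P_I\big(s_I(W),d_I(W)\big).
\end{split}
\end{equation}
If $k\le N$ then $\sum_{I\notin\cD_N}e_I(k)\le1$. Hence the series converges in $L^2$, and the terms with $I\notin\cD_N$ contribute $O(1)$. Note that $Q[K]$ is linear in $K$.

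\section{Main results}\label{SecMain}
We measure time by the variance. Set
\begin{equation}\label{clock}
\nu_k=\min\{n:\sig_n^2\ge k\},\qquad k(n)=\max\{k:\nu_k\le n\},\qquad K_k=\bbE\bar S_{\nu_k}^3 .
\end{equation}
We will see in Section \ref{SecAdm} that $k(n)=\sig_n^2+O(1)$ and that $K$ has bounded increments. The random variables in the next three theorems are defined on $(\cX_0\times[0,1],\mu_0\times\mathrm{Leb})$.

\begin{theorem}[An Edgeworth expansion for the trajectory]\label{ThExp}
There is a standard Brownian motion $W$ such that
$$
\sup_n\big\|\bar S_n-W(\sig_n^2)-Q_{k(n)}[K]\big\|_2<\infty.
$$
For the same $W$ we have $\max_{j\le n}|\bar S_j-W(\sig_j^2)|=O(\sig_n^{0.47})$ almost surely and in $L^2$.
\end{theorem}

\begin{theorem}[Approximation by independent summands]\label{ThInd}
There are independent, centered, uniformly bounded random variables $Z_1,Z_2,\dots$ such that
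$$
\sup_n\big\|\bar S_n-(Z_1+\dots+Z_n)\big\|_2<\infty.
$$
\end{theorem}

\begin{theorem}[An invariance principle with tight error]\label{ThTight}
There is a standard Brownian motion $W$ such that for all $n$ and all $t>0$,
$$
\bbP\big(|\bar S_n-W(\sig_n^2)|>t\big)\le C/t .
$$
\end{theorem}

Next, consider a second system satisfying the standing assumptions, with its own spaces, maps and functions. Denote the corresponding objects by $\bar S'_n$, $\nu_k'$, $K'$. We also allow $\bar S_n'=W(n)$, in which case $\nu_k'=k$ and $K'=0$. For $k\le N$ define
$$
\gamma_N(k)=\sum_{I\in\cD_N,\ I\ni k}\left(\frac{K_I-K_I'}{|I|}\right)^2,\qquad \Gamma_N=\frac1N\sum_{k=1}^N\gamma_N(k).
$$
The mean error of a coupling of the two processes is
$$
\cE_{p,N}=\Big(\frac1N\sum_{k=1}^N\bbE\big|\bar S_{\nu_k}-\bar S'_{\nu'_k}\big|^p\Big)^{1/p}.
$$

\begin{theorem}[The exact order of the error]\label{ThOrder}
\,

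(i) There is a coupling such that $\bbE|\bar S_{\nu_k}-\bar S'_{\nu_k'}|^2\le C(1+\gamma_N(k))$ for all $N$ and all $k\le N$. In particular $\cE_{2,N}^2\le C(1+\Gamma_N)$.

(ii) Every coupling satisfies $\cE_{2,N}^2\ge c\,\Gamma_N-C$. Moreover, $\cE_{p,N}\ge c_p\Gamma_N/\sqrt{\ln N}-C_p$ for $1<p\le2$.

Thus a coupling with $\sup_N\cE_{2,N}<\infty$ exists if and only if $\sup_N\Gamma_N<\infty$.
\end{theorem}

\begin{corollary}\label{Cor}
(i) The Brownian motion of Theorem \ref{ThExp} satisfies $\|\bar S_n-W(\sig_n^2)\|_2=O(\sqrt{\ln\sig_n})$. This error is bounded if $|K_I|\le C|I|(\ln|I|)^{-a}$ for some $a>1/2$ and all $I\in\cD$.

(ii) Suppose that $\liminf_n|\bbE\bar S_n^3|/\sig_n^2>0$. Then for every coupling, every $p>1$ and all large $n$,
$$
\max_{j\le n}\|\bar S_j-W(\sig_j^2)\|_p\ge c_p\sqrt{\ln\sig_n}.
$$
In particular, for such sums $C/t$ cannot be replaced by $C/t^{1+\ve}$ in Theorem \ref{ThTight}.
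\end{corollary}

\section{Examples}\label{SecEx}
\subsection{Expanding and hyperbolic maps}
The standing assumptions are discussed in \cite[Sections 4 and 5]{DH} for smooth expanding maps, covering piecewise expanding maps, and sequential subshifts of finite type with Gibbs measures. For two sided subshifts, and for sequences of maps near an Axiom A map, the sums differ by a uniformly bounded amount from sums over a one sided subshift \cite[Appendices B and C]{DH}. So our theorems hold for them too, with $\sig_n$ and $K$ computed from the one sided sums.

\subsection{Lacunary series}
Let $T_jx=2x \bmod 1$ with the Lebesgue measure, and let
$$
S_n(x)=\sqrt2\sum_{j<n}\epsilon_j\cos(2\pi2^jx),\qquad \epsilon_j\in\{-1,1\}.
$$
Then $\sig_n^2=n$. The only vanishing signed sums of three powers of two are $\pm(2^j+2^j-2^{j+1})$, so $K_k=\frac3{\sqrt2}\sum_{1\le j<k}\epsilon_j$. If all $\epsilon_j=1$, the optimal $L^2$ distance to a Brownian motion is of order $\sqrt{\ln n}$. If $\epsilon_j=(-1)^j$, it is bounded.

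More generally, let $L_l\le2^{l-1}$ be a nondecreasing sequence of powers of two. For $2^l\le j<2^{l+1}$ let the signs alternate in runs of length $L_l$. Then $\gamma_N(k)=\frac92\log_2L_l+O(1)$ for $2^l<k\le2^{l+1}\le N$. So the optimal mean square distance up to time $2^{l+1}$ is of order $\sqrt{\ln L_l}$, up to an additive constant.

\section{Reduction to admissible sequences}\label{SecAdm}
\begin{definition}\label{DefAdm}
Let $X=(X_k)_{k\ge0}$ be random variables with all moments finite and $X_0=0$. We call $X$ \emph{admissible with skewness $K$} if there are decreasing $\sig$-algebras $\cF_k$ and positive constants $r,A_2,A_3,\dots$ such that for every interval $I=(a,b]$ the variable $X_I$ is $\cF_a$-measurable and, almost surely:
\begin{enumerate}
\item[(A1)] $\bbE[X_I|\cF_b]=0$, \ $\big|\bbE[X_I^2|\cF_b]-|I|\big|\le A_2$ \ and \ $\big|\bbE[X_I^3|\cF_b]-K_I\big|\le A_2$;
\item[(A2)] for $|t|\le r$ we have $\bbE[e^{itX_I}|\cF_b]=e^{\Lambda_I(t)}$, where $\Lambda_I$ is smooth, $\Lambda_I(0)=0$, and $|\Lambda_I^{(j)}(t)|\le A_j|I|$ for all $j\ge3$.
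\end{enumerate}
\end{definition}
These conditions imply that $K$ has bounded increments. We always decrease $r$ so that $A_3r\le1$. The sequence $W(k)$ is admissible with skewness $0$. Partial sums of independent, centered, uniformly bounded variables of variance one are admissible with $K_k=\bbE X_k^3$.

Put $M_j=0$ for $j<j_0$ and $\cM_n=\sum_{j<n}M_j\circ T_0^j$. By (F2), $|\bar S_n-\cM_n|\le C$.

\begin{proposition}\label{PropAdm}
The sequence $X_k=\cM_{\nu_k}$ is admissible with the skewness $K$ of \eqref{clock}. Moreover $|\sig_n^2-k(n)|\le C$, $|\sig_{\nu_k}^2-k|\le C$, and for every $p\geq2$,
\begin{equation}\label{block}
\sup_k\Big\|\max_{\nu_k\le n\le\nu_{k+1}}|\bar S_n-X_k|\Big\|_p<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Apply (F4) with $g_j=M_j$, and let $\Pi_{j,n}(z)=\sum_{j\le i<n}\ln\lambda_i(z)$. On a small disc $|\lambda_i(z)|\ge\vartheta_1$, so $\|\cL_{j,z}^{n-j}\|\le C|e^{\Pi_{j,n}(z)}|$. For $n\ge \max(j,j_0)$, duality gives
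$$
\bbE[e^{z(\cM_n-\cM_j)}|\cA_n]=\frac{\cL_{j,z}^{n-j}\varrho_j}{\varrho_n}\circ T_0^n,\qquad
\bbE e^{z\bar S_n}=\mu_n\big(e^{zu_n}\cL_{0,z}^ne^{zg}\big),
$$
where $g=\bar S_{j_0}-u_{j_0}\circ T_0^{j_0}\in B_0$. Divide these expressions by $e^{\Pi_{j,n}(z)}$ and $e^{\Pi_{0,n}(z)}$ respectively. By (F1) the quotients are uniformly bounded. They are analytic and equal to $1$ at $z=0$. So on a smaller disc they, and the expectation of the first one, are within $1/2$ of $1$. Taking logarithms, we obtain on this disc
\begin{equation}\label{logs}
\begin{gathered}
\ln\bbE[e^{z(\cM_n-\cM_j)}|\cA_n]=\Pi_{j,n}(z)+O(1),\qquad \ln\bbE e^{z(\cM_n-\cM_j)}=\Pi_{j,n}(z)+O(1),\\
\ln\bbE e^{z\bar S_n}=\Pi_{0,n}(z)+O(1).
\end{gathered}
\end{equation}
For $n<j_0$ these relations are trivial. By Cauchy's estimates they may be differentiated any number of times on a disc of half the radius.

Since $\Pi_{j,n}=\Pi_{0,n}-\Pi_{0,j}$, the second and third derivatives at $0$ give
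\begin{equation}\label{condmom}
\bbE[(\cM_n-\cM_j)^i|\cA_n]=\bbE\bar S_n^i-\bbE\bar S_j^i+O(1),\qquad i=2,3.
\end{equation}
In particular $|\sig_{n+1}^2-\sig_n^2|\le C$, and $\sig_n^2\ge\sig_j^2-C$ for $n\ge j$. Hence $k\le\sig_{\nu_k}^2\le k+C$ and $k(n)-C\le\sig_n^2<k(n)+1$. Now (A1), with $\cF_k=\cA_{\nu_k}$, follows from (F2) and \eqref{condmom}.

The variables $X_k-X_{k-1}$ have bounded variances. By (F3) their moments of each order are bounded. Doob's inequality for reverse martingales then gives \eqref{block}. Also, their characteristic functions are within $1/2$ of $1$ on a fixed interval $[-r,r]$, and each derivative of the logarithm is bounded there uniformly in $k$. By \eqref{logs} the same bounds hold for the derivatives of $t\mapsto\Pi_{\nu_{k-1},\nu_k}(it)$. Summing over $k\in I$ and using \eqref{logs} once more gives (A2).
\end{proof}

\section{Moment estimates}\label{SecMom}
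In this section and the next one, $X$ is admissible with skewness $K$. By (A1) and (A2), the conditional cumulants of $s_I(X)$ given $\cF_b$ differ from the standard normal ones by $O(|I|^{-1/2})$. Hence for every $j\geq1$,
\begin{equation}\label{gaussmom}
\bbE[s_I(X)^j|\cF_b]=\int x^j\phi(x)dx+O(|I|^{-1/2}).
\end{equation}

\subsection{Weighted sums}
\begin{lemma}\label{LemWeighted}
Let $\theta:\bbN\to[0,1]$ vanish outside an interval $I$. Suppose that each set $J_u=\{\theta>u\}$, $0<u<1$, is an interval or is empty. Then $V=\sum_k\theta(k)(X_k-X_{k-1})$ satisfies $\|V\|_p\le C_p|I|^{1/2}$ for all $p\geq1$, and
$$
\bbE V^3=\sum_k\theta(k)^3(K_k-K_{k-1})+O(1).
$$
\end{lemma}
\begin{proof}
We have $V=\int_0^1X_{J_u}du$, so the first claim follows from \eqref{gaussmom}.

Let the interval $J$ lie to the left of $J'$. If they are adjacent, expand $\bbE(X_J+X_{J'})^3$. By (A1) we have $\bbE X_JX_{J'}^2=0$, and then $\bbE X_J^2X_{J'}=O(1)$. Taking differences, the last bound also holds when $J$ and $J'$ are not adjacent.

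Now let $J_1\subset J_2\subset J_3$ be intervals. Their endpoints cut $J_3$ into at most five pieces, one of which is $J_1$. Expand $X_{J_1}X_{J_2}X_{J_3}$ accordingly. A term has expectation $0$ if its leftmost piece occurs once, and $O(1)$ if it occurs twice. The only remaining term is $X_{J_1}^3$. Hence $\bbE X_{J_u}X_{J_v}X_{J_w}=K_{J_u\cap J_v\cap J_w}+O(1)$ for all $u,v,w$. Integrate over $(0,1)^3$.
\end{proof}

\subsection{Smoothing}
Fix an even probability density $q$ whose Fourier transform $\hat q$ is smooth and compactly supported in $(-r,r)$. For instance, normalize the square of the Fourier transform of a real even bump function supported in $(-r/2,r/2)$. All moments of $q$ are finite. Let $U_0,U_1,\dots$ be iid with density $q$ and independent of $\cF_0$. Set
$$
Y_k=X_k+U_k-U_0,\qquad s_I=s_I(Y),\qquad d_I=d_I(Y).
$$

\begin{lemma}\label{LemMom}
(i) For every interval, $\bbE H_3(s_I)=\beta_I|I|^{-1/2}+O(|I|^{-3/2})$.

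(ii) For $I\in\cD$, each joint moment of $(s_I,d_I)$ differs by $O(|I|^{-1/2})$ from that of two independent standard normal variables.
\end{lemma}
\begin{proof}
We have $Y_I=X_I+U_b-U_a$, where $U_b-U_a$ is symmetric and independent of the centered variable $X_I$. So $\bbE Y_I=0$ and $\bbE Y_I^3=\bbE X_I^3=K_I+O(1)$, which is (i). For (ii), by \eqref{rot} it suffices to consider $(s_{I^-},s_{I^+})$. Removing the $U$'s changes its moments by $O(|I|^{-1/2})$. Now apply \eqref{gaussmom}, first to $I^-$ and then to $I^+$.
\end{proof}

\subsection{The size of the quadratic term}
\begin{lemma}\label{LemQ}
For any sequence $K$ with bounded increments and any $k\le N$,
$$
\|Q_k[K]\|_2^2\le C\Big(1+\sum_{I\in\cD_N,\,I\ni k}\beta_I^2\Big).
$$
\end{lemma}
\begin{proof}
Write $P_I$ for $P_I(s_I(W),d_I(W))$ and let $b_I=|\beta_I|+|\delta_I|$. Then $\|P_I\|_2\le Cb_I$. Suppose that $I$ is contained in a half $J'$ of $J$. The variable $d_I(W)$ is independent of $(s_I(W),W_{J^-},W_{J^+})$, so
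$$
\bbE[P_I\,|\,W_{J^-},W_{J^+}]=\frac{\delta_I}2\,\frac{|I|}{|J'|}\,H_2(s_{J'}(W)).
$$
Hence $|\bbE P_IP_J|\le Cb_Ib_J|I|/|J|$. There is one dyadic interval of each length containing $k$. Therefore the part of \eqref{defQ} with $I\in\cD_N$ has second moment at most $C\sum_{I\in\cD_N,\,I\ni k}b_I^2$. Finally, $|\delta_I|=|\beta_{I'}-\beta_I|$, where $I'$ is the half of $I$ containing $k$.
\end{proof}

\section{Entropy estimates}\label{SecEnt}
For a random vector $\xi$ let $D(\xi)$ be the relative entropy of its law with respect to the standard Gaussian measure of the same dimension. For a real variable $\xi$ with conditional density $\rho$ given a $\sig$-algebra $\cG$, let $D(\xi|\cG)=\bbE\int\rho\ln(\rho/\phi)\geq0$. We will use the chain rule
$$
D(\xi_1,\dots,\xi_n)=\sum_iD(\xi_i|\xi_1,\dots,\xi_{i-1})
$$
and the invariance of $D$ under orthogonal maps.

\subsection{Partitions}
The following two lemmas are proved in Appendix \ref{App}. Let $\cH_b$ be the $\sig$-algebra generated by $\cF_b$ and $(U_l)_{l\ge b}$.

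\begin{lemma}\label{LemLocal}
Let $I=(a,b]$ and $\ve=|I|^{-1/2}$.

(i) Given $\cH_b$, the variable $s_I$ has a density $\rho\le C$ of the form
$$
\rho=\phi\Big(1+\ve\big(U_bH_1+\tfrac16\beta_IH_3\big)+\ve^2\mathsf P\Big)+\cR .
$$
Here $\mathsf P$ is a polynomial of degree at most $6$ with coefficients bounded by $C(1+|U_b|)^C$, and $\int(1+x^2)|\cR|dx\le C\ve^3(1+|U_b|)^C$.

(ii) $\bbE\big|\bbE[U_a\,|\,\cH_b,s_I]\big|\le C\ve$.
\end{lemma}

\begin{lemma}\label{LemKL}
If a probability density $\rho\le A$ has the form $\rho=\phi(1+g)+\cR$, then
$$
\int\rho\ln\frac\rho\phi\le\frac12\int g^2\phi+C_A\int(1+x^2)\big(|g|^3\phi+|\cR|\big).
$$
\end{lemma}

Put $\eta_I=\beta_I^2/(12|I|)$. In the next estimate it is essential that neighboring intervals may have very different lengths.

\begin{proposition}\label{PropPart}
For every partition $\cP$ of $(0,N]$ into intervals,
$$
D\big((s_I)_{I\in\cP}\big)\le\sum_{I\in\cP}\big(\eta_I+C|I|^{-4/3}\big).
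$$
\end{proposition}
\begin{proof}
We apply the chain rule from right to left. Fix $I=(a,b]\in\cP$, and let $\cG$ be generated by the $s_J$ with $J\in\cP$ to the right of $I$. Then $\cG\subset\cH_b$. So the conditional density of $s_I$ given $\cG$ is the conditional expectation of the density in Lemma \ref{LemLocal}(i). It has the same form, with $U_b$ replaced by $\alpha=\bbE[U_b|\cG]$ and with $\mathsf P,\cR$ replaced by their conditional expectations. Apply Lemma \ref{LemKL} and take expectations. Since $H_1$ and $H_3$ are orthogonal in $L^2(\phi)$ with squared norms $1$ and $6$, and $U_b$ has all moments, we get
$$
D(s_I|\cG)\le\eta_I+\frac{\bbE\alpha^2}{2|I|}+C|I|^{-3/2}.
$$
If $I$ is the last interval then $\alpha=0$. Otherwise let $J=(b,b']$ be the next one. Then $\cG$ is contained in the $\sig$-algebra generated by $\cH_{b'}$ and $s_J$. Lemma \ref{LemLocal}(ii) for $J$ gives $\bbE|\alpha|\le C|J|^{-1/2}$. By H\"older's inequality,
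$$
\bbE\alpha^2\le(\bbE|\alpha|)^{2/3}(\bbE U_b^4)^{1/3}\le C|J|^{-1/3}.
$$
It remains to use $|I|^{-1}|J|^{-1/3}\le|I|^{-4/3}+|J|^{-4/3}$ and to sum over $I$.
\end{proof}

\subsection{Trees}
The family $\cD_N$ is a binary tree under inclusion. Add to it a root $*$, which is a second copy of $(0,N]$ placed above the first one, and call the result $\cD_N^*$. For the root we define
$$
s_*(y)=0,\qquad d_*(y)=N^{-1/2}y_N,\qquad e_*(k)=k/N,\qquad P_*(s,d)=\tfrac16\beta_{(0,N]}H_2(d).
$$
Thus $s_{(0,N]}=d_*$. By \eqref{rot} each $s_I$ is a linear combination of the $d_J$, where $J$ runs over the strict ancestors of $I$, with coefficients of modulus at most $1$. Successive linear interpolation gives
\begin{equation}\label{schauder}
y_k=\sum_{I\in\cD_N^*,\ I\ni k}e_I(k)\,|I|^{1/2}d_I(y),\qquad 1\le k\le N.
\end{equation}
The variables $d_I(W)$, $I\in\cD_N^*$, are independent and standard normal.

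Next we correct $d_I$ by a truncated version of $P_I$. Let $\Psi:\bbR^2\to[0,1]$ be smooth, equal to $1$ on the unit disc and zero outside the disc of radius $2$. Set
$$
\chi_I(s,d)=P_I(0,0)+\Psi\Big(\frac{(s,d)}{c_0|I|^{1/2}}\Big)\big(P_I(s,d)-P_I(0,0)\big),\qquad
\tilde d_I=d_I-|I|^{-1/2}\chi_I(s_I,d_I).
$$
Since $P_I-P_I(0,0)$ is a quadratic form, $|\chi_I|\le C(1+s^2+d^2)$ and $|\partial_d\chi_I|\le C(|s|+|d|)$, with $C$ independent of $c_0$. The derivative vanishes outside the disc of radius $2c_0|I|^{1/2}$. So we can fix $c_0>0$ such that $|I|^{-1/2}|\partial_d\chi_I|\le1/2$ everywhere. By Lemma \ref{LemMom}(ii) and Markov's inequality, at the point $(s_I,d_I)$ we have, for all $p\ge1$,
\begin{equation}\label{trunc}
\|\chi_I-P_I\|_p+\|\partial_d\chi_I-\partial_dP_I\|_p\le C_p|I|^{-1}.
\end{equation}

A \emph{subtree} is a nonempty subset of $\cD_N^*$ which contains all ancestors of its elements.

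\begin{proposition}\label{PropTree}
For every subtree $\cT$,
$$
D\big((d_I)_{I\in\cT}\big)\le C\sum_{I\in\cT}|I|^{-1},\qquad D\big((\tilde d_I)_{I\in\cT}\big)\le C\sum_{I\in\cT}|I|^{-4/3}.
$$
\end{proposition}
\begin{proof}
Let $\cP$ be the partition of $(0,N]$ by the midpoints of the intervals in $\cT\setminus\{*\}$. By \eqref{rot}, $(d_I)_{I\in\cT}$ is an orthogonal image of $(s_J)_{J\in\cP}$. Each $J\in\cP$ is either $(0,N]$ or a half of an element of $\cT$. So Proposition \ref{PropPart} gives
\begin{equation}\label{dtree}
D\big((d_I)_{I\in\cT}\big)\le\sum_{J\in\cP}\eta_J+C\sum_{I\in\cT}|I|^{-4/3},
\end{equation}
and the first estimate follows.

Write $\ve=|I|^{-1/2}$. The map $(d_I)_{I\in\cT}\mapsto(\tilde d_I)_{I\in\cT}$ is triangular, with diagonal derivatives $1-\ve\partial_d\chi_I\in[\frac12,\frac32]$. Hence it is a diffeomorphism, and the change of variables formula gives
\begin{equation}\label{change}
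D\big((\tilde d_I)_{\cT}\big)-D\big((d_I)_{\cT}\big)=\sum_{I\in\cT}\bbE\Big[\tfrac12(\tilde d_I^{\,2}-d_I^2)-\ln(1-\ve\partial_d\chi_I)\Big].
\end{equation}
For $|x|\le\frac12$ we have $-\ln(1-x)\le x+\frac12x^2+|x|^3$. Together with \eqref{trunc}, this bounds the term indexed by $I$ by
\begin{equation}\label{term}
-\ve\,\bbE[d_IP_I-\partial_dP_I]+\frac{\ve^2}2\,\bbE[P_I^2+(\partial_dP_I)^2]+C\ve^3 .
\end{equation}

Let $I\ne*$ and put $c_I=\frac12\beta_I^2+\frac23\delta_I^2$. From the identity
$$
2^{3/2}H_3\big((s\pm d)/\sqrt2\big)=H_3(s)\pm3H_2(s)d+3sH_2(d)\pm H_3(d)
$$
we obtain
\begin{align*}
d_IP_I-\partial_dP_I&=\frac{\beta_I}2s_IH_2(d_I)+\frac{\delta_I}6\big(3H_2(s_I)d_I+H_3(d_I)\big)\\
&=\frac{\sqrt2}6\big(\beta_{I^-}H_3(s_{I^-})+\beta_{I^+}H_3(s_{I^+})\big)-\frac{\beta_I}6H_3(s_I).
\end{align*}
By Lemma \ref{LemMom}(i), the first expectation in \eqref{term} is therefore
$$
\ve\big(\tfrac13(\beta_{I^-}^2+\beta_{I^+}^2)-\tfrac16\beta_I^2\big)+O(\ve^3)=\ve c_I+O(\ve^3).
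$$
By Lemma \ref{LemMom}(ii), the second one is
$$
\big(\tfrac14\beta_I^2+\tfrac{5}{9}\delta_I^2\big)+\big(\tfrac14\beta_I^2+\tfrac19\delta_I^2\big)+O(\ve)=c_I+O(\ve).
$$
Since $\frac12\ve^2c_I=\eta_{I^-}+\eta_{I^+}-\eta_I$, the expression \eqref{term} is at most $\eta_I-\eta_{I^-}-\eta_{I^+}+C\ve^3$.

For $I=*$ we have $d_*P_*-\partial_dP_*=\frac16\beta_{(0,N]}H_3(d_*)$. The same computation holds with $c_*=\frac16\beta_{(0,N]}^2$, and \eqref{term} is at most $-\eta_{(0,N]}+C\ve^3$.

These bounds telescope. So \eqref{change} is at most $-\sum_{J\in\cP}\eta_J+C\sum_{I\in\cT}|I|^{-3/2}$, which cancels the main term of \eqref{dtree}.
\end{proof}

\section{Proof of the main results}\label{SecProof}
\subsection{From total entropy to individual times}
\begin{lemma}\label{LemOrder}
Let $(\xi_I)_{I\in\cD_N^*}$ satisfy $D((\xi_I)_{I\in\cT})\le\sum_{I\in\cT}b_I$ for every subtree $\cT$. Let $\tau_I\ge0$ satisfy $\tau_I\le\tau_J$ whenever $J$ is an ancestor of $I$. Then $\cD_N^*$ can be ordered so that the numbers $D_I=D(\xi_I\,|\,\xi_J:J\text{ precedes }I)$ satisfy
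$$
\sum_I\tau_ID_I\le\sum_I\tau_Ib_I .
$$
\end{lemma}
\begin{proof}
List the elements $I_1,\dots,I_N$ of $\cD_N^*$ so that $\tau$ is nonincreasing, breaking ties in favor of those closer to the root. Every initial segment is a subtree. By the chain rule, $\sum_{j\le i}D_{I_j}\le\sum_{j\le i}b_{I_j}$ for each $i$. Multiply by $\tau_{I_i}-\tau_{I_{i+1}}\ge0$, where $\tau_{I_{N+1}}=0$, and sum over $i$.
\end{proof}

\begin{lemma}\label{LemMinimax}
Consider the couplings $\pi$ of two given Borel probability measures on Polish spaces. Let $(F_\alpha)$ be a family of nonnegative lower semicontinuous functions on the product, each integrable under every coupling. Suppose that for every finitely supported probability vector $(w_\alpha)$ there is $\pi$ with $\sum_\alpha w_\alpha\int F_\alpha d\pi\le C$. Then there is $\pi$ with $\int F_\alpha d\pi\le C$ for all $\alpha$.
\end{lemma}
\begin{proof}
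The set of couplings is convex and weakly compact. The maps $\pi\mapsto\int F_\alpha d\pi$ are affine and lower semicontinuous. By the minimax theorem \cite{Si}, any finite number of the closed sets $\{\pi:\int F_\alpha d\pi\le C\}$ have a common point. By compactness so do all of them.
\end{proof}

\subsection{Couplings for admissible sequences}
\begin{proposition}\label{PropExp}
Every admissible sequence $X$ with skewness $K$ can be coupled with a Brownian motion $W$ so that for all $k$ and $L$,
$$
\|X_k-W(k)-Q_k[K]\|_2\le C,\qquad \Big\|\max_{k\le L}|X_k-W(k)|\Big\|_2\le CL^{7/30}.
$$
\end{proposition}
\begin{proof}
We apply Lemma \ref{LemMinimax} to the laws of $X$ and of the pair $(W,Q)$, with the functions
$$
F_k=|X_k-W(k)-Q_k|^2,\qquad F_L'=L^{-7/15}\max_{k\le L}|X_k-W(k)|^2 .
$$
Fix finitely many weights $w_k,w'_L\ge0$ with total sum $1$, and take $N$ larger than all the indices involved. Then $\bar w_k=w_k+\sum_{L\ge k}w_L'/L$ is a probability vector on $(0,N]$.

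\smallskip
\emph{Step 1: the coupling.} Apply Lemma \ref{LemOrder} to $\xi_I=\tilde d_I$, with $\tau_I=|I|^{7/6}\sum_{k\in I}\bar w_k$. By Proposition \ref{PropTree},
$$
\sum_I\tau_ID_I\le C\sum_k\bar w_k\sum_{I\ni k}|I|^{-1/6}\le C .
$$
Let $\zeta_I$ be the image of $\tilde d_I$ under the nondecreasing map which takes its conditional law, given the preceding $\tilde d_J$, to the standard normal law. Then the $\zeta_I$ are independent and standard normal. Talagrand's inequality \cite{Ta} says that the mean square displacement of this map is at most twice the relative entropy. Hence $\bbE(\tilde d_I-\zeta_I)^2\le2D_I$, and so
\begin{equation}\label{Rk}
\sum_k\bar w_kR_k^2\le C,\qquad\text{where}\quad R_k^2=\sum_{I\ni k}|I|^{7/6}\|\tilde d_I-\zeta_I\|_2^2 .
\end{equation}
Extending the probability space, choose a Brownian motion $W$ with $d_I(W)=\zeta_I$ for all $I\in\cD_N^*$. By \eqref{schauder},
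\begin{equation}\label{diff}
Y_k-W(k)=\sum_{I\ni k}e_I(k)|I|^{1/2}(\tilde d_I-\zeta_I)+\sum_{I\ni k}e_I(k)\chi_I(s_I,d_I).
\end{equation}

\smallskip
\emph{Step 2: the error at time $k$.} For $I\ni k$ we have $\|\tilde d_I-\zeta_I\|_2\le R_k|I|^{-7/12}$. So the first sum in \eqref{diff} has $L^2$ norm at most $CR_k$. Also
\begin{equation}\label{dclose}
\|d_I-\zeta_I\|_2\le C(1+R_k)|I|^{-1/2},\qquad I\ni k .
\end{equation}
Summing over the ancestors of $I$ gives the same bound for $\|s_I-s_I(W)\|_2$. All these variables are bounded in $L^6$, and $\|\cdot\|_4\le\|\cdot\|_2^{1/4}\|\cdot\|_6^{3/4}$. So both differences have $L^4$ norm at most $C(1+R_k)|I|^{-1/8}$. As $P_I$ is quadratic, H\"older's inequality and \eqref{trunc} give
$$
\big\|\chi_I(s_I,d_I)-P_I(s_I(W),d_I(W))\big\|_2\le C(1+R_k)|I|^{-1/8}.
$$
This is summable over $I\ni k$. The term $I=*$, and the terms of \eqref{defQ} with $I\notin\cD_N$, contribute $O(1)$ in $L^2$. So does $Y_k-X_k$. We conclude that
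\begin{equation}\label{Fk}
\bbE F_k\le C(1+R_k^2).
\end{equation}

\smallskip
\emph{Step 3: the maximal error.} Let $\bar R_L^2=L^{-1}\sum_{k\le L}R_k^2$, and fix a small $\ve>0$. We use that the maximum of at most $L$ variables with bounded moments of all orders is $O(L^\ve)$ in $L^2$. For a power of two $2\le m\le L$, let $\Delta_m$ be the maximum of $m^{1/2}|d_I-\zeta_I|$ over the dyadic intervals $I\subset(0,L]$ of length $m$. Then $\|\Delta_m\|_2\le CL^\ve m^{1/2}$. On the other hand, summing over the same intervals,
$$
\|\Delta_m\|_2\le CL^\ve+\Big(\sum_Im\|\tilde d_I-\zeta_I\|_2^2\Big)^{1/2}\le CL^\ve+(Lm^{-7/6})^{1/2}\bar R_L .
$$
Use the first bound for $m\le L^{6/13}$ and the second one otherwise. Since $3/13<7/30$, this gives $\sum_m\|\Delta_m\|_2\le CL^{7/30}(1+\bar R_L)$.

The remaining intervals which meet $(0,L]$ contain it, and satisfy $e_I(k)\le L/|I|$ for $k\le L$. By \eqref{dclose}, applied with the $k\le L$ minimizing $R_k$, they contribute at most $C(1+\bar R_L)$. Finally $\|\max_{k\le L}|Y_k-X_k|\|_2\le CL^\ve$. So \eqref{schauder} gives $\bbE F_L'\le C(1+\bar R_L^2)$.

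Combining this with \eqref{Fk} and \eqref{Rk},
$$
\sum_kw_k\bbE F_k+\sum_Lw'_L\bbE F'_L\le C\Big(1+\sum_k\bar w_kR_k^2\Big)\le C,
$$
with a constant independent of the weights. Lemma \ref{LemMinimax} completes the proof.
\end{proof}

\begin{proposition}\label{PropTight}
Every admissible sequence $X$ can be coupled with a Brownian motion $W$ so that $\bbP(|X_k-W(k)|>t)\le C/t$ for all $k$ and $t>0$.
\end{proposition}
\begin{proof}
It suffices to consider $t\ge1$. We apply Lemma \ref{LemMinimax} to the functions $t\,\mathbf 1\{|X_k-W(k)|>t\}$. Fix a finitely supported probability vector $w(k,t)$ and an $N$ larger than all the $k$ involved. Put
$$
\omega_I(t)=t\min\{1,(|I|/t^2)^{3/4}\},\qquad \tau_I=|I|^{1/2}\sum_{k\in I}\sum_tw(k,t)\omega_I(t).
$$
Summing two geometric series, $\sum_{I\ni k}|I|^{-1/2}\omega_I(t)\le C$. Hence $\sum_I\tau_I/|I|\le C$. Apply Lemma \ref{LemOrder} to $\xi_I=d_I$, using the first estimate of Proposition \ref{PropTree}. Since $\sqrt{D_I}\le|I|^{1/2}(D_I+|I|^{-1})$, we get
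\begin{equation}\label{sqrtD}
\sum_{k,t}w(k,t)\sum_{I\ni k}\omega_I(t)\sqrt{D_I}\le\sum_I\tau_I(D_I+|I|^{-1})\le C .
\end{equation}

Let $\rho_I$ be the conditional density of $d_I$ given the preceding $d_J$. Using a new independent uniform variable for each $I$, define $\zeta_I$ by the maximal coupling of $\rho_I$ and $\phi$. The $\zeta_I$ are again independent and standard normal, and we take $W$ with $d_I(W)=\zeta_I$. On the event $\{d_I\ne\zeta_I\}$ the two variables have conditional densities $(\rho_I-\phi)_+$ and $(\phi-\rho_I)_+$. Recall that $\int(\sqrt\rho-\sqrt\phi)^2\le\int\rho\ln(\rho/\phi)$. By the Cauchy--Schwarz inequality and the bound $\bbE d_I^4\le C$,
\begin{align*}
\bbP(d_I\ne\zeta_I)+\bbE(d_I-\zeta_I)^2&\le2\,\bbE\int(1+x^2)|\rho_I-\phi|\\
&\le C\sqrt{D_I}\Big(\bbE\int(1+x^2)^2(\rho_I+\phi)\Big)^{1/2}\le C\sqrt{D_I}.
\end{align*}
Now split \eqref{schauder} according to whether $|I|>t^2$. With all sums taken over $I\ni k$,
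\begin{align*}
\bbP(|Y_k-W(k)|>t/2)&\le\sum_{|I|>t^2}\bbP(d_I\ne\zeta_I)+\frac4{t^2}\Big(\sum_{|I|\le t^2}|I|^{1/4}\Big)\sum_{|I|\le t^2}|I|^{3/4}\,\bbE(d_I-\zeta_I)^2\\
&\le\frac Ct\sum_{I}\omega_I(t)\sqrt{D_I}.
\end{align*}
Also $\bbP(|Y_k-X_k|>t/2)\le C/t$. So \eqref{sqrtD} verifies the hypothesis of Lemma \ref{LemMinimax}.
\end{proof}

\subsection{Proof of Theorems \ref{ThExp}--\ref{ThTight} and of Theorem \ref{ThOrder}(i)}
We use two standard consequences of the transfer theorem \cite[Theorem 6.10]{Ka}. Two couplings on Polish spaces with a common marginal can be glued along it. Any coupling of a sequence defined on $\cX_0$ with a random element of a Polish space can be realized on $\cX_0\times[0,1]$.

Let $X_k=\cM_{\nu_k}$. By Proposition \ref{PropAdm}, under any coupling with a Brownian motion the variables
$$
\max_{n:\,k(n)=k}\big(|\bar S_n-X_k|+|W(\sig_n^2)-W(k)|\big)
$$
have moments of every order bounded uniformly in $k$. So Proposition \ref{PropTight} implies Theorem \ref{ThTight}, and Proposition \ref{PropExp} implies the first claim of Theorem \ref{ThExp}. It also gives
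$$
\Big\|\max_{j:\,k(j)\le L}|\bar S_j-W(\sig_j^2)|\Big\|_2\le CL^{7/30}.
$$
Since $k(n)=\sig_n^2+O(1)$ and $7/15<0.47$, the second claim follows, using the Borel--Cantelli lemma along $L=2^l$.

If $X'$ is admissible with skewness $K'$, glue the couplings of $X$ and of $X'$ from Proposition \ref{PropExp} along $W$. Then
\begin{equation}\label{glued}
\sup_k\big\|X_k-X_k'-Q_k[K-K']\big\|_2<\infty.
\end{equation}
Together with Lemma \ref{LemQ}, this proves Theorem \ref{ThOrder}(i).

To prove Theorem \ref{ThInd}, let $\xi_1,\xi_2,\dots$ be independent and centered, where the values of $\xi_k$ are the two roots of $x^2=(K_k-K_{k-1})x+1$. The roots have opposite signs and are bounded uniformly in $k$. The equation shows that $\bbE\xi_k^2=1$ and $\bbE\xi_k^3=K_k-K_{k-1}$. Thus $X_k'=\xi_1+\dots+\xi_k$ is admissible with skewness $K$, and \eqref{glued} says that $X_k-X_k'$ is bounded in $L^2$. Put $Z_n=\sum_{k:\,\nu_k=n}\xi_k$. Since $|\sig_{\nu_k}^2-k|\le C$, this sum has a bounded number of terms. The $Z_n$ are independent and $Z_1+\dots+Z_n=X'_{k(n)}$. \qed

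\subsection{Proof of Theorem \ref{ThOrder}(ii)}
A coupling of the two sums extends, by gluing, to the corresponding admissible sequences $X$ and $X'$. These differ from $\bar S_{\nu_k}$ and $\bar S'_{\nu_k'}$ by bounded amounts. So we may replace the sums by $X$ and $X'$ in the definition of $\cE_{p,N}$. In this proof $\beta_I$ and $\delta_I$ refer to the sequence $K-K'$, and $\kappa_k$ denotes its $k$th increment. All sums run over $I,J\in\cD_N$ and $k\le N$.

Let $\psi_I=\mathbf 1_{I^+}-\mathbf 1_{I^-}$ be the Haar functions and let $\theta_I(k)=e_I(k-1)$. Summation by parts gives
$$
V_I:=|I|^{-3/2}\sum_k\psi_I(k)X_k=|I|^{-1/2}\sum_k\theta_I(k)(X_k-X_{k-1}).
$$
Define $V_I'$ in the same way from $X'$. By Lemma \ref{LemWeighted} these variables have bounded moments of every order, and
$$
\Sigma:=\sum_I\beta_I|I|^{3/2}\,\bbE\big[V_I^3-(V_I')^3\big]=\sum_I\beta_I\sum_k\theta_I(k)^3\kappa_k+O(N).
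$$
We estimate $\Sigma$ from both sides.

On $I$ we have the Haar expansion $\kappa=\beta_I-\sum_{J\subset I}\delta_J\psi_J$. Moreover $\sum_k\theta_I(k)^3\ge c|I|$. Since the increments of $\theta_I$ are at most $1/|I|$, we also have $|\sum_k\theta_I(k)^3\psi_J(k)|\le C|J|^2/|I|$. Therefore
$$
\Sigma\ge c\sum_I|I|\beta_I^2-C\sum_{I}\sum_{J\subset I}\frac{|J|^2}{|I|}|\beta_I\delta_J|-CN .
$$
The first sum equals $N\Gamma_N$. By the Cauchy--Schwarz inequality the double sum is at most
$$
2\Big(\sum_I|I|\beta_I^2\Big)^{1/2}\Big(\sum_J|J|\delta_J^2\Big)^{1/2}\le CN\sqrt{\Gamma_N},
$$
because $\sum_J|J|\delta_J^2\le\sum_k\kappa_k^2\le CN$ by Bessel's inequality. After adjusting the constants,
\begin{equation}\label{lower}
\Sigma\ge N(c\,\Gamma_N-C).
\end{equation}

On the other hand, let $\Theta_I=V_I^2+V_IV_I'+(V_I')^2$. Factoring the difference of cubes,
$$
\Sigma=\sum_k\bbE[(X_k-X_k')G_k],\qquad G_k=\sum_I\beta_I\Theta_I\psi_I(k).
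$$
The Haar functions are orthogonal, so $\sum_k\bbE G_k^2=\sum_I|I|\beta_I^2\,\bbE\Theta_I^2\le CN\Gamma_N$. Hence $\Sigma\le CN\sqrt{\Gamma_N}\,\cE_{2,N}$. With \eqref{lower}, this gives $\cE_{2,N}\ge c\sqrt{\Gamma_N}$ as soon as $\Gamma_N$ exceeds a constant. This is the first claim.

For $1<p\le2$ let $p'\geq2$ be the conjugate exponent. Paley's inequality \cite{Pa} bounds the $L^{p'}$ norm of a Haar series by a constant times that of its square function. Applying it for each outcome, and then Minkowski's inequality, we get
$$
\frac1N\sum_k\bbE|G_k|^{p'}\le\frac{C_p}N\sum_k\bbE\Big(\sum_{I\ni k}\beta_I^2\Theta_I^2\Big)^{p'/2}\le C_p(\ln N)^{p'/2}.
$$
So $\Sigma\le C_pN\sqrt{\ln N}\,\cE_{p,N}$, and \eqref{lower} gives the second claim. \qed

\subsection{Proof of Corollary \ref{Cor}}
Part (i) follows from Theorem \ref{ThExp} and Lemma \ref{LemQ}, applied with the smallest $N\ge k(n)$.

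For (ii) we may assume that $p\le2$. Take $K'=0$. At each of the $\log_2N$ levels of $\cD_N$ the average of $\beta_I$ is $K_N/N$. By Jensen's inequality, $\Gamma_N\ge(K_N/N)^2\log_2N\ge c\ln N$ for large $N$. Now apply Theorem \ref{ThOrder}(ii) with $N\le k(n)<2N$, and use that $\|W(\sig_{\nu_k}^2)-W(k)\|_2\le C$. Finally, a uniform tail bound $C/t^{1+\ve}$ would make the error bounded in $L^p$ for $1<p<1+\ve$, which we have just excluded. \qed

\appendix
\section{Proof of Lemmas \ref{LemLocal} and \ref{LemKL}}\label{App}
\subsection{Proof of Lemma \ref{LemLocal}}
Recall that $s_I=\ve(X_I+U_b-U_a)$. For $|u|\le r/\ve$ put $\ell(u)=\Lambda_I(\ve u)+u^2/2$. The conditional characteristic function of $s_I$ given $\cH_b$ is $e^{-u^2/2}G(u)$, where
$$
G(u)=\hat q(\ve u)\,e^{z(u)},\qquad z(u)=i\ve uU_b+\ell(u),
$$
for $|u|\le r/\ve$, and $G(u)=0$ otherwise. By (A1), (A2) and $A_3r\le1$,
\begin{equation}\label{ellbound}
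|\ell(u)|\le\tfrac12A_2r^2+\tfrac16A_3ru^2\le C+u^2/4 .
\end{equation}
So Fourier inversion gives a density $\rho\le C$.

Expanding $\Lambda_I$ to fourth order and using the bound on its fifth derivative,
$$
\ell(u)=\tfrac16\ve\beta_I(iu)^3+\ve^2\mathsf P_1(iu)+\cR_1(u),\qquad |\cR_1^{(j)}(u)|\le C\ve^3(1+|u|)^5\quad(0\le j\le3).
$$
Here $\mathsf P_1$ is a real polynomial of degree at most $4$ with bounded coefficients. In particular, $z$ and its first three derivatives are bounded by $C\ve(1+|U_b|+|u|)^5$. For $j\le3$ the $j$th derivative of $e^z-1-z-z^2/2$ with respect to $z$ is bounded by $|z|^{3-j}\max(1,|e^z|)$. Expand also $\hat q$ to second order, using $\hat q(0)=1$ and $\hat q'(0)=0$. With \eqref{ellbound} we obtain
$$
G(u)=1+\ve\big(iuU_b+\tfrac16\beta_I(iu)^3\big)+\ve^2\mathsf P_2(iu)+\cR_2(u),
$$
where $\mathsf P_2$ is a real polynomial of degree at most $6$ with coefficients $O(1+U_b^2)$, and
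$$
|\cR_2^{(j)}(u)|\le C\ve^3(1+|U_b|+|u|)^Ce^{u^2/4},\qquad 0\le j\le3 .
$$
This bound remains true for $|u|>r/\ve$, since there $G=0$ and $1\le(\ve|u|/r)^3$.

Now multiply by $e^{-u^2/2}$ and invert the Fourier transform. The function $(iu)^je^{-u^2/2}$ is the transform of $H_j\phi$. The remainder $\cR$ has transform $\hat\cR=e^{-u^2/2}\cR_2$, so by the Cauchy--Schwarz inequality and Plancherel's theorem,
$$
\int(1+x^2)|\cR|dx\le C\big(\|\hat\cR\|_{L^2}+\|\hat\cR'''\|_{L^2}\big)\le C\ve^3(1+|U_b|)^C .
$$
This proves (i).

Given $\cH_b$, knowing $s_I$ is the same as knowing $\xi=\ve(X_I-U_a)$. So the left side of (ii) is the expected total variation of the signed measure $B\mapsto\bbE[U_a\mathbf 1_{\{\xi\in B\}}|\cH_b]$. The Fourier transform of this measure is $i\hat q'(\ve u)e^{\ell(u)-u^2/2}$. Since $\hat q'(0)=0$, this function and its derivative are bounded by $C\ve(1+|u|)^Ce^{-u^2/4}$. Their $L^2$ norms control the total variation, and (ii) follows. \qed

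\subsection{Proof of Lemma \ref{LemKL}}
Let $y=\rho/\phi=1+g+\cR/\phi$ and $F(y)=y\ln y-y+1$. The relative entropy equals $\int F(y)\phi$, and $\ln y\le C_A(1+x^2)$. We bound $F(y)$ pointwise.

Suppose that $|g|\le1/2$. Then $F(1+g)\le\frac12g^2+|g|^3$ by Taylor's formula. If $y\ge1/4$, convexity gives
$$
F(y)\le F(1+g)+|\ln y|\,|\cR|/\phi\le F(1+g)+C_A(1+x^2)|\cR|/\phi .
$$
If $y<1/4$, then $F(y)\le1\le4|\cR|/\phi$.

Suppose that $|g|>1/2$. Then
$$
F(y)\le|y-1|\max(1,\ln y)\le C_A(1+x^2)\big(4|g|^3+|\cR|/\phi\big).
$$
Integrating against $\phi$ proves the lemma. \qed

\end{document}
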